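# Tangent planes and weighted K-stability for polytopes and semisimple principal toric fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix and Jubert found a pointwise condition on a labelled polytope which implies weighted uniform K-stability. From it they deduced a vertex test for the existence of extremal Kähler metrics on semisimple principal toric fibrations. We give a short direct proof of these results, equality case included. Under their condition, the Donaldson–Futaki invariant of a convex function is a weighted integral of the $L^1$ distances from the function to its tangent planes. Stability then follows from the triangle inequality, with an explicit constant.

## 1. Introduction

Calabi proposed extremal metrics as the canonical representatives of a Kähler class. He built examples on ruled surfaces by using the fibration to reduce the equation to one variable [Cal]. Semisimple principal toric fibrations are a wide generalization of these surfaces: the fiber is any toric manifold, and the base is a product of manifolds of constant scalar curvature.

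Building on Chen–Cheng [CC] and He [He], Jubert [Jub] showed that a compatible class on such a fibration is extremal exactly when the moment polytope is weighted uniformly K-stable. This is an inequality to be verified for every convex function. Delcroix and Jubert [DJ] then obtained the following finite test.

In the statement, the factors of the base have dimensions $n_a$ and scalar curvatures $s_a$. The linear forms $p_a$ describe the fibration, the constants $c_a$ describe the class, and $l_{\rm ext}$ is the extremal affine function. Section 3 gives the definitions.

**Theorem 1.1** ([DJ, Theorem 1.1]). *Let $Y$ be a semisimple principal toric fibration with Fano fiber $X$, and let $[\omega_Y]$ be a compatible Kähler class with $[\omega_X]=2\pi t\,c_1(X)$. Suppose that $2n_ac_a\ge ts_a$ for every $a$, and that the function*
$$
\Phi(x)=2(\dim Y+1)+\sum_a\frac{ts_a-2n_ac_a}{p_a(x)+c_a}-t\,l_{\rm ext}(x)
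$$
*is non-negative at the vertices of the moment polytope of $(X,[\omega_X])$. Then $[\omega_Y]$ contains an extremal Kähler metric.*

The substance of this result is a stability criterion for arbitrary labelled polytopes, [DJ, Theorem 2.6], which is Theorem 2.2 below. The purpose of this note is to give a simpler proof of that criterion in its full generality, and so of Theorem 1.1.

The method goes back to Zhou and Zhu [ZZ], who cut the polytope into cones and integrated by parts. Nitta and Saito [NS] proved uniform stability under a non-strict inequality of Zhou–Zhu type in the unweighted case. Delcroix [Del] treated spherical varieties, using the barycenter of the density produced by the integration by parts. Both [Del] and [DJ] reach uniform stability through a compactness theorem for convex functions. The proof in [DJ] also uses Donaldson's boundary estimate [Don] and a comparison of norms from [NS]. Recently, Nakamura [Nak] gave another proof of Theorem 1.1 in the case of strict inequality. It combines his correspondence between weighted cscK metrics and solitons with the Monge–Ampère existence theorem of Berman and Berndtsson [BB].

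We keep the integration by parts of [ZZ, DJ] and, like [Del], we use a barycenter. What we add is the formula
$$
\mathcal F(f)=\int_P\|f-T_x\|_{L^1(\nu)}\,\alpha(x)\,dx
$$
and a pointwise bound for its integrand. Here $\mathcal F$ is the Donaldson–Futaki invariant, $T_x$ is the tangent plane of $f$ at $x$, $\nu$ is a probability measure and $\alpha$ is a positive weight. The proof of the criterion then needs only the divergence theorem and the equivalence of norms on the finite-dimensional space of affine functions. It uses no compactness theorem for convex functions, no boundary estimate and no Monge–Ampère equation, and the equality case needs no separate treatment.

To pass from stability to metrics we quote Jubert's correspondence, as [DJ] does. It is the only result from the literature on which our proof of Theorem 1.1 relies.

Section 2 proves the criterion for polytopes. Section 3 recalls the geometric setting, and Section 4 deduces Theorem 1.1. Section 5 tests the estimate on an interval.

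## 2. Weighted K-stability of labelled polytopes: a direct estimate

### 2.1. Definitions

A *labelled polytope* is a compact convex polytope $P\subset\mathbb R^\ell$ with non-empty interior, together with one affine function $L_j$ for each facet $F_j$, such that
$$
P=\{x: L_j(x)\ge0\text{ for all }j\},\qquad F_j=P\cap\{L_j=0\}.
$$
On $F_j$, let $d\sigma$ be the Euclidean surface measure divided by $|\nabla L_j|$. Given a positive weight $v\in C^1(P)$ and a weight $w\in C^0(P)$, the *Donaldson–Futaki invariant* of a continuous function $f$ is
$$
\mathcal F(f)=2\int_{\partial P}fv\,d\sigma-\int_Pfw\,dx .
$$

**Definition 2.1.** The labelled polytope is *$(v,w)$-uniformly K-stable* if there is $\lambda>0$ such that $\mathcal F(f)\ge\lambda\|f\|_J$ for all continuous convex $f$ on $P$, where
$$
\|f\|_J=\inf_{h\text{ affine}}\int_P\Big(f+h-\min_P(f+h)\Big)\,dx .
$$

Fix an interior point $x_0$. We call a continuous convex function $f$ on $P$ *normalized* if $f\ge f(x_0)=0$. We shall prove the inequality
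$$
\mathcal F(f)\ge\lambda\int_Pf\,dx\qquad\text{for all normalized }f. \tag{1}
$$
When $\mathcal F$ vanishes on affine functions, (1) implies uniform K-stability. Indeed, subtracting from a convex $f$ a supporting affine function at $x_0$ gives a normalized $f^*$, with $\mathcal F(f^*)=\mathcal F(f)$ and $\int_Pf^*dx\ge\|f\|_J$.

### 2.2. The sufficient condition

Let $P_j$ be the convex hull of $F_j$ and $x_0$. These cones cover $P$ and have disjoint interiors.

**Theorem 2.2.** *Suppose that $\mathcal F$ vanishes on affine functions and that, for every $j$ and every $x\in P_j$,*
$$
\frac{(\ell+1)v(x)+d_xv(x-x_0)}{L_j(x_0)}-\frac{w(x)}2\ \ge\ 0. \tag{2}
$$
*Then (1) holds for some $\lambda>0$. In particular, the labelled polytope is $(v,w)$-uniformly K-stable.*

*Proof.* Translate so that $x_0=0$. Define two bounded functions almost everywhere on $P$ by setting, on $P_j$,
$$
\alpha(x)=\frac{2v(x)}{L_j(0)},\qquad \rho(x)=\frac{2\big((\ell+1)v(x)+d_xv(x)\big)}{L_j(0)}-w(x).
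$$
Then $\inf\alpha>0$, and (2) says that $\rho\ge0$.

It suffices to prove (1) for Lipschitz $f$. Indeed, if $f$ is normalized, the functions $x\mapsto f(sx)$ with $0<s<1$ are normalized and Lipschitz on $P$, and they converge uniformly to $f$ as $s\to1$.

*Step 1: integration by parts.* Let $f$ be any Lipschitz function on $P$. At almost every interior point $x$ it has a tangent plane
$$
T_x(y)=f(x)+d_xf(y-x).
$$
The radial vector field $x$ is tangent to all facets of $P_j$ other than $F_j$. Its outward normal component on $F_j$ is $L_j(0)/|\nabla L_j|$. The divergence theorem for the field $f(x)v(x)\,x$ therefore gives
$$
L_j(0)\int_{F_j}fv\,d\sigma=\int_{P_j}\Big(\big(\ell v+d_xv(x)\big)f+v\,d_xf(x)\Big)\,dx .
$$
Substitute $d_xf(x)=f(x)-T_x(0)$, multiply by $2/L_j(0)$ and sum over $j$. This yields
$$
\mathcal F(f)=\int_Pf\rho\,dx-\int_PT_x(0)\,\alpha(x)\,dx. \tag{3}
$$

*Step 2: $\mathcal F$ as an integral of distances.* Put $m=\int_P\alpha\,dx>0$ and $d\nu=\rho\,dx/m$, and write $\|\cdot\|$ for the norm of $L^1(\nu)$. An affine function $h$ is its own tangent plane and satisfies $\mathcal F(h)=0$. So (3) gives
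$$
\int_Ph\,d\nu=h(0)\qquad\text{for all affine }h. \tag{4}
$$
In particular, $\nu$ is a probability measure.

Now let $f$ be convex and Lipschitz. Then $T_x\le f$ on $P$, so by (4),
$$
\|f-T_x\|=\int_Pf\,d\nu-T_x(0). \tag{5}
$$
Integrating against $\alpha(x)\,dx$ and comparing with (3), we get
$$
\mathcal F(f)=\int_P\|f-T_x\|\,\alpha(x)\,dx. \tag{6}
$$

*Step 3: the triangle inequality.* The probability measure $\nu$ has a density, so it gives no mass to hyperplanes. Hence $\|\cdot\|$ is a norm on the finite-dimensional space of affine functions, and there is a constant $C$ such that
$$
\max_P|h|\le C\|h\|\qquad\text{for all affine }h. \tag{7}
$$
Let $f$ be normalized and Lipschitz. Since $f\ge0$ and $T_x(0)\le f(0)=0$, equation (5) gives $\|f\|\le\|f-T_x\|$. Therefore, for almost every $x$,
$$
f(x)=T_x(x)\le C\|T_x\|\le C\big(\|f\|+\|f-T_x\|\big)\le2C\,\|f-T_x\| .
$$
Integrating against $\alpha(x)\,dx$ and using (6), we conclude that
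$$
\int_Pf\alpha\,dx\le2C\,\mathcal F(f). \tag{8}
$$
This gives (1) with $\lambda=\inf\alpha/(2C)$. $\qquad\blacksquare$

### 2.3. Comments on the proof

The following remarks are not needed for Theorem 1.1.

**Remark 2.3** (Explicit constants). Let $\Sigma=\int_Pyy^{\mathsf T}d\nu(y)$, a positive definite matrix. By (4), every affine $h$ satisfies
$$
h(x)=\int_P\big(1+x^{\mathsf T}\Sigma^{-1}y\big)\,h(y)\,d\nu(y).
$$
By the Cauchy–Schwarz inequality and the convexity of $x\mapsto x^{\mathsf T}\Sigma^{-1}x$, one may thus take
$$
C=1+\max_{x\text{ vertex of }P}x^{\mathsf T}\Sigma^{-1}x .
$$
The boundary integral is controlled as well. For normalized $f$, inequality (8) gives
$$
2\int_{\partial P}fv\,d\sigma=\mathcal F(f)+\int_Pfw\,dx\le\Big(1+2C\sup_P\frac{|w|}{\alpha}\Big)\mathcal F(f).
$$

**Remark 2.4** (Earlier arguments). Identity (3) is the one used in [ZZ, DJ]. The quantity $\int_Pf\,d\nu-f(0)$ has the form of the toric relative Ding invariant studied by Yao [Yao]. For a Fano fiber, $\rho$ is, up to normalization, the soliton weight of [Nak], which is required there to be strictly positive. The gap $f(y)-T_x(y)$ is known in convex analysis as the Bregman divergence of $f$.

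**Remark 2.5** (Homogeneous functions). The compactness argument in the arXiv version of [DJ] produces a limit function satisfying $d_xf(x)=f(x)$, and concludes that this function is affine. By itself the relation only gives homogeneity, as $f(x)=|x_1|$ shows. The first term of (3) must therefore be used too, even though $\rho$ may vanish on an open set. In the proof above, this is done through (4) and (7).

## 3. Geometric origin of the weights

### 3.1. Semisimple principal toric fibrations

We follow [Jub, Section 3]. Let $\mathbb T$ be a compact torus of dimension $\ell$, with Lie algebra $\mathfrak t$. Let $B=\prod_aB_a$, where each $(B_a,\omega_a)$ is a compact Hodge manifold of complex dimension $n_a$ and constant scalar curvature $s_a$. Let $\pi:Q\to B$ be a principal $\mathbb T$-bundle with a connection $\theta$ such that
$$
d\theta=\sum_a\pi^*\omega_a\otimes p_a ,
$$
where the $p_a$ belong to the lattice of $\mathfrak t$. We view them as linear forms on $\mathfrak t^*\cong\mathbb R^\ell$.

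Let $(X,\omega_X)$ be a compact toric Kähler manifold under $\mathbb T$, with moment map $\mu$ and moment polytope $P\subset\mathfrak t^*$. We label $P$ so that the $dL_j$ are primitive lattice vectors.

The associated bundle $Y=(X\times Q)/\mathbb T$ is a complex manifold of dimension $\ell+\sum_an_a$, called a *semisimple principal toric fibration*. For constants $c_a$ with $p_a+c_a>0$ on $P$, the form
$$
\omega_X+\sum_a(p_a\circ\mu+c_a)\,\pi^*\omega_a+\langle d\mu\wedge\theta\rangle
$$
descends to a Kähler form $\omega_Y$ on $Y$. The classes $[\omega_Y]$ so obtained are called *compatible*.

If $X$ is Fano and $[\omega_X]=2\pi t\,c_1(X)$, then $P$ is a translate of $t$ times the reflexive polytope of $X$. As in [DJ], we then normalize $\mu$ so that $L_j(0)=t$ for all $j$. The constants $c_a$ in Theorem 1.1 refer to this normalization.

### 3.2. Extremal metrics

The weights attached to $(Y,[\omega_Y])$ are
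$$
v=\prod_a(p_a+c_a)^{n_a},\qquad w=\Big(l_{\rm ext}-\sum_a\frac{s_a}{p_a+c_a}\Big)v. \tag{9}
$$
Here $l_{\rm ext}$ is the unique affine function for which $\mathcal F$ vanishes on all affine functions.

**Theorem 3.1** (Jubert [Jub, Theorem 3]). *Consider the weights (9), and fix an interior point $x_0$ of $P$. The class $[\omega_Y]$ contains an extremal Kähler metric if and only if there is $\lambda>0$ such that $\mathcal F(f)\ge\lambda\int_Pf\,dx$ for every normalized $f$ that is smooth in the interior of $P$.*

We use only the "if" direction. Its hypothesis is contained in (1), so no comparison between different notions of stability is needed.

## 4. Geometric applications

### 4.1. Arbitrary toric fiber

**Corollary 4.1.** *Suppose that for some interior point $x_0$ of $P$, for every $j$ and every $x\in P_j$,*
$$
\frac1{L_j(x_0)}\Big(\ell+1+\sum_a\frac{n_a\,p_a(x-x_0)}{p_a(x)+c_a}\Big)-\frac12\Big(l_{\rm ext}(x)-\sum_a\frac{s_a}{p_a(x)+c_a}\Big)\ge0. \tag{10}
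$$
*Then $[\omega_Y]$ contains an extremal Kähler metric.*

*Proof.* For the weights (9) we have $d_xv(y)=v(x)\sum_an_ap_a(y)/(p_a(x)+c_a)$. So (10) is (2) divided by $v(x)>0$. Moreover, $\mathcal F$ vanishes on affine functions by the definition of $l_{\rm ext}$. Theorem 2.2 gives (1), and Theorem 3.1 gives the metric. $\qquad\blacksquare$

### 4.2. Fano fiber

*Proof of Theorem 1.1.* Take $x_0=0$, so that $L_j(x_0)=t$ for all $j$. Since
$$
\frac{n_ap_a}{p_a+c_a}=n_a-\frac{n_ac_a}{p_a+c_a}\qquad\text{and}\qquad\dim Y=\ell+\sum_an_a,
$$
the left-hand side of (10) equals $\Phi(x)/(2t)$ on every cone.

Each function $1/(p_a+c_a)$ is convex on $P$, and its coefficient $ts_a-2n_ac_a$ in $\Phi$ is non-positive. Hence $\Phi$ is concave. Being non-negative at the vertices, it is non-negative on $P$, and Corollary 4.1 applies. $\qquad\blacksquare$

### 4.3. The anticanonical class

Consider the Fano fibrations of [DJ, Corollary 1.2]. For these, $t=1$ and $\mathrm{Ric}(\omega_a)=c_a\omega_a$, so that $s_a=2n_ac_a$. Then $\Phi=2(\dim Y+1)-l_{\rm ext}$. Theorem 1.1 thus gives an extremal metric in the anticanonical class whenever $\max_Pl_{\rm ext}\le2(\dim Y+1)$.

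## 5. An example

Take $P=[-1,1]$ with labels $1\pm x$, and let $x_0=0$ and $v=1$. Let $w=4-\rho$, where $\rho\ge0$ is continuous and even, has integral $4$, and is supported in $[-\frac12,\frac12]$. The hypotheses of Theorem 2.2 hold, with $\alpha=2$ and $d\nu=\rho\,dx/4$.

The first term of (3) vanishes for $f=\max(|x|-\frac12,0)$, and the second vanishes for $f=|x|$. So neither term alone controls $\int_Pf\,dx$.

Put $\delta=\int_P|x|\,d\nu$. Since $\nu$ is even, $\|a+bx\|\ge\max(|a|,\delta|b|)$. Hence (7) holds with $C=1+1/\delta$, and the proof gives $\lambda=\delta/(1+\delta)$. On the other hand, $\mathcal F(|x|)=4\delta$ and $\int_P|x|\,dx=1$, so any constant in (1) is at most $4\delta$. The estimate therefore has the correct order as $\nu$ concentrates at the origin.
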